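# Pre-Hamiltonian operators related to systems that need not be of Liouville type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Startsev proved that a symmetry driver of the smallest order for a scalar equation $u_{xy}=F$ is pre-Hamiltonian, and that so is its action on the integrals. We extend both statements to all systems $u_y=P$, $z_x=A$, with any number of components and any order in $x$. Darboux integrability and a Lagrangian are not assumed. Both statements also hold for a wider class of operators, called formal drivers, which can exist in the absence of symmetry drivers. For a scalar hyperbolic equation this shows that the vanishing of one Laplace invariant is enough. We then prove the converse: every nondegenerate square pre-Hamiltonian operator that does not depend on $y$ is the minimal driver of a Darboux integrable system. For formal drivers, the converse fails for rectangular operators.

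## 1 Introduction: Matrix pre-Hamiltonian operators

Let $u=(u^1,\dots,u^n)^\top$ depend on $x$ and $y$, and put $u_i=\partial_x^iu$. All considerations are local. A *function* is a germ, at a base point, of a meromorphic function of finitely many variables. The words "at a generic point" mean that the base point may be replaced by a nearby one. The functions of $x,y,u_0,u_1,\dots$ form a field $\mathcal F$, on which the total $x$-derivative $D$ acts.

For a vector $h$ with entries in $\mathcal F$, let $h_*=\sum_i h_{u_i}D^i$. Each $a\in\mathcal F^n$ defines the derivation $\partial_a(h)=h_*(a)$. The commutator of two such derivations corresponds to the bracket $[a,b]=b_*(a)-a_*(b)$.

**Definition 1.1.** An $n\times m$ matrix $M$ with entries in $\mathcal F[D]$ is *pre-Hamiltonian* if $\operatorname{Im}M=M(\mathcal F^m)$ is closed under this bracket.

For all $a,b\in\mathcal F^m$ we have
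$$[M(a),M(b)]=M\big(b_*(M(a))-a_*(M(b))\big)+\langle M\rangle(a,b),\tag{1.1}$$
where
$$\langle M\rangle(f,g)=\partial_{M(f)}(M)(g)-\partial_{M(g)}(M)(f)$$
and the derivations act on the coefficients of $M$. Thus $M$ is pre-Hamiltonian whenever
$$\langle M\rangle(f,g)=M(\gamma(f,g))\tag{1.2}$$
for a bidifferential operator $\gamma$ with coefficients in $\mathcal F$. Lemma 2.2 shows that this condition is also necessary.

Zhiber and Sokolov [2] observed this property for operators attached to scalar equations of Liouville type. Such operators were studied further in [3–6]. Kiselev and van de Leur [4, Theorem 6] proved the property for the symmetry generators of nondegenerate Euler–Lagrange systems $u_{xy}=f(x,y,u)$ with $n$ integrals. They pointed out that the generators constructed in [7] for non-Lagrangian systems generally do not have it. Startsev [1, Theorems 3.11 and 3.14] proved it for a symmetry driver of the smallest order of any scalar equation $u_{xy}=F(x,y,u,u_x,u_y)$, and for the induced operator on the integrals.

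We strengthen the results of [1] in three ways.

* They hold for every system (2.1) below, whatever the number of its drivers and integrals. The statement about integrals needs only a complete set of them, which always exists for hyperbolic systems (Theorems 3.4 and 3.6).
* Symmetry drivers may be replaced by formal drivers. This is stronger even for scalar hyperbolic equations (Theorem 3.7 and Example 3.8).
* The construction gives all nondegenerate square pre-Hamiltonian operators that do not depend on $y$ (Theorem 4.1).

Two ideas are taken from [1]. One is to regard a commutator as a driver in one of its arguments. The other, due to V. V. Sokolov, is the passage from $u$ to the integrals.

## 2 The systems. Notation, definitions and known facts

### 2.1 Notation

We consider systems
$$u_y=P(x,y,u,u_1,\dots,u_k,z),\qquad z_x=A(x,y,u,u_1,\dots,u_k,z),\tag{2.1}$$
where $z$ has $N\ge0$ components, and $P$ and $A$ are analytic at the base point. The choice $z=u_y$ gives all hyperbolic systems
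$$u_{xy}=F(x,y,u,u_x,u_y).\tag{2.2}$$

The class also contains every scalar equation $\partial_x^a\partial_y^bv=F$, $b\ge1$, in which $F$ involves only derivatives $\partial_x^i\partial_y^jv$ with $j<b$, or with $j=b$ and $i<a$. Here one takes $u=(v,\dots,\partial_y^{b-1}v)$ and $z=(\partial_y^bv,\dots,\partial_x^{a-1}\partial_y^bv)$.

Put $z_j=\partial_y^jz$. Let $\mathcal K_j$ be the field of functions of $x,y$, all $u_i$ and $z_0,\dots,z_{j-1}$. Thus $\mathcal K_0=\mathcal F$, and we set $\mathcal K=\bigcup_j\mathcal K_j$. The commuting total derivatives $D$ and $\bar D$ with respect to $x$ and $y$ are given by
$$Du_i=u_{i+1},\qquad Dz_j=\bar D^j(A),\qquad \bar Du_i=D^i(P),\qquad \bar Dz_j=z_{j+1}.$$
We have $D\mathcal K_j\subset\mathcal K_j$ and $\bar D\mathcal K_j\subset\mathcal K_{j+1}$. For an operator $Q\in\mathcal K[D]$, the symbol $\bar D(Q)$ means that $\bar D$ is applied to its coefficients.

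**Lemma 2.1.** *If $j\ge1$ and both $c$ and $\bar D(c)$ lie in $\mathcal K_j$, then $c\in\mathcal K_{j-1}$.*

*Proof.* The difference $\bar D(c)-c_{z_{j-1}}z_j$ lies in $\mathcal K_j$. Hence $c_{z_{j-1}}=0$. ∎

Let $\Omega$ be the $\mathcal K$-vector space whose basis consists of the components of all $\delta u_i$ and $\delta z_j$. For $h\in\mathcal K$ put $\delta h=\sum h_{u_i}\delta u_i+\sum h_{z_j}\delta z_j$. The derivations $D$ and $\bar D$ act on $\Omega$ by the Leibniz rule and commute with $\delta$. In particular, $\Omega$ is a left $\mathcal K[D]$-module.

### 2.2 Division of operators

Let $E$ be a field with a derivation $D$. The ring $E[D]$ is a left and right principal ideal domain. Consider a right submodule $\mathcal N\subset E[D]^n$, and write columns as $\sum c_{ik}e_iD^k$. The *leading monomial* of a nonzero column is the one with the smallest $i$ and, for this $i$, the largest $k$.

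Call $i$ a *pivot* if some element of $\mathcal N$ has leading monomial $e_iD^k$, and let $k_i$ be the least such $k$. A column is *reduced* if, for every pivot $i$, its $i$-th entry has order less than $k_i$. Division with remainder gives the following standard facts.

* **(D1)** Each column $R$ is uniquely the sum of an element of $\mathcal N$ and a reduced column $\operatorname{rem}R$.
* **(D2)** The columns $e_iD^{k_i}-\operatorname{rem}(e_iD^{k_i})$ form a triangular basis of $\mathcal N$, the *reduced basis*. It remains the reduced basis of the module it generates when $E$ is enlarged.
* **(D3)** If $R$ and the reduced basis have coefficients in a $D$-stable subfield, then so do the quotient and the remainder.

We write $f^{(i)}=D^if$ and $g^{(j)}=D^jg$ for differential indeterminates. Since $D^i(fg^{(j)})$ equals $f^{(i)}g^{(j)}$ plus terms with lower derivatives of $f$, we also have:

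* **(D4)** Every scalar bidifferential expression in $f,g$ is uniquely a finite sum $\sum_jR_j(fg^{(j)})$ with $R_j\in E[D]$.

The next lemma is of a known type (cf. [10]). We prove the form we need.

**Lemma 2.2.** *An operator $M$ is pre-Hamiltonian if and only if (1.2) holds for some $\gamma$.*

*Proof.* We show that a bidifferential expression $R(f,g)$ in scalar arguments, all of whose values lie in $\operatorname{Im}M$, has the form $M(\gamma(f,g))$. By (1.1), this suffices. We may assume that $M$ is a reduced basis and that the columns $R_j$ in (D4) are reduced. Then $R(\cdot,b)$ is a reduced column for every $b\in\mathcal F$. So it is enough to prove that a nonzero reduced column $R$ cannot map $\mathcal F$ into $\operatorname{Im}M$.

Let $R^i$ be the first nonzero entry of $R$, and let $r$ be its order. Take $a=\exp(u^1_l)$ with $l$ large, and suppose that $R(a)=M(\vartheta)$. The components of $\vartheta$ belonging to pivots less than $i$ solve a homogeneous triangular system. Their orders in $u$ are therefore bounded independently of $l$.

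If $i$ is not a pivot, it follows that $R^i(a)$ has bounded order, which is false. If $i$ is a pivot, then $\vartheta^i$ has order $l+r-k_i<l$. The $i$-th entry of $M(\vartheta)$ is then polynomial in $u^1_l$, whereas $R^i(a)$ is not. ∎

### 2.3 Integrals

The elements of the field $\mathcal I=\ker\bar D\subset\mathcal K$ are called *$x$-integrals*, and those of $\ker D$ are called *$y$-integrals*. Lemma 2.1 gives $\mathcal I\subset\mathcal F$.

**Definition 2.3.** The $x$-integrals $w=(w^1,\dots,w^q)^\top$ form a *complete set* if $x$, $y$ and all $D^jw^i$ are analytic and have independent differentials at the base point, and $\mathcal I$ consists of the functions of $x$ and the $D^jw^i$.

For scalar equations the following fact is due to Zhiber [11]. The usual argument also works for systems.

**Proposition 2.4.** *Suppose that $P$ does not depend on $u_i$ for $i\ge1$, and $A$ does not depend on $u_i$ for $i\ge2$. Then a complete set, possibly empty, exists at a generic point. In particular, this holds for (2.2).*

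*Proof.* The *leading row* of an integral $W$ of order $p$ is $W_{u_p}$. Consider all points of a neighbourhood, and all sets of integrals that are analytic at the point and have independent leading rows there. Choose a set with the largest $q$ and then the smallest sum of the orders $p_i$. The integral $D^jw^i$ has the same leading row as $w^i$, so the required independence holds.

Let $W$ be an integral of order $p$, analytic near a nearby point. Its leading row is a combination of those of the $w^i$ with $p_i\le p$. Otherwise we could add $W$ to the set, or exchange it for an integral of higher order. Hence locally $W=\Phi(v,\lambda)$, where $v$ consists of the $D^{p-p_i}w^i$ with $p_i\le p$, and $\lambda=(x,y,u_0,\dots,u_{p-1})$.

By the assumptions, $\bar D(\lambda)$ does not involve $u_p$. The identity $\Phi_\lambda\bar D(\lambda)=0$ therefore persists when $v$ is replaced by a constant $c$. So $\Phi(c,\lambda)$ is an integral of lower order, or a function of $x$ if $p=0$. Induction on $p$ finishes the proof. ∎

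## 3 Pre-Hamiltonian operators related to system (2.1)

### 3.1 Symmetry drivers and formal drivers

**Definition 3.1.** A *lift* is a homomorphism of left $\mathcal K[D]$-modules $X:\Omega\to\mathcal K[D]$. The column $M=X(\delta u)$ is called a *formal driver* of (2.1).

Put $Z_j=X(\delta z_j)$. The condition that $X$ commutes with $D$ means that $X(\delta u_i)=D^i\circ M$ and
$$(D-A_z)\circ Z_j=(\bar D^jA)_*\circ M+\sum_{i<j}(\bar D^jA)_{z_i}Z_i,\qquad j\ge0.\tag{3.1}$$
Here the Fréchet derivative is taken with respect to $u$ only. In other words, the derivation
$$X_f(h)=X(\delta h)(f)$$
extends the flow $u_t=M(f)$ to all the variables $z_j$ and commutes with $D$, for an arbitrary $f(x)$.

**Lemma 3.2.** *A lift is determined by its formal driver $M$. If the coefficients of $M$ lie in $\mathcal K_j$, $j\ge1$, then so do those of $X(\delta h)$ for every $h\in\mathcal K_1$.*

*Proof.* Write $Z=\sum\zeta_iD^i$ and $T=\sum T_iD^i$. The equation $(D-A_z)\circ Z=T$ gives $\zeta_{i-1}=T_i-D(\zeta_i)+A_z\zeta_i$. This determines the coefficients of $Z$ from the highest one down. Apply this to (3.1). ∎

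Lifts form a right $\mathcal K[D]$-module $\mathcal R$ under $(X\circ Q)(\theta)=X(\theta)\circ Q$. By Lemma 3.2, it is isomorphic to the module $\mathcal N\subset\mathcal K[D]^n$ of formal drivers. Hence it is free of some rank $m\le n$.

For $X\in\mathcal R$ define
$$X'(\theta)=\bar D(X(\theta))-X(\bar D\theta).$$
This map is $\mathcal K$-linear and commutes with $D$, so $X'\in\mathcal R$. Moreover,
$$(X\circ Q)'=X'\circ Q+X\circ\bar D(Q),\qquad X'(\delta u)=\bar D(M)-X(\delta P).\tag{3.2}$$

**Definition 3.3.** A formal driver is a *symmetry driver* if $X'=0$.

The condition $X'=0$ says that $X_f$ also commutes with $\bar D$, that is, $X_f$ is a symmetry for every $f(x)$. For (2.2) this is the notion used in [1, 8].

Formal drivers have a similar meaning. If $X_1,\dots,X_m$ is a basis of $\mathcal R$, then $X'_\alpha=-\sum_\beta X_\beta\circ C_{\beta\alpha}$ for some matrix operator $C$. This basis turns every solution of the evolution system $f_y=C(f)$ into a solution of the linearization of (2.1). The case $C=0$ is that of symmetry drivers.

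By (3.2), the lifts with $X'=0$ form a right $\mathcal I[D]$-module $\mathcal S$. A *minimal formal driver* is a matrix over $\mathcal F[D]$ whose columns form a basis of $\mathcal N$. A *minimal symmetry driver* is a matrix whose columns come from a basis of $\mathcal S$. For a scalar equation (2.2), the latter is a driver of the smallest order.

### 3.2 Main results

**Theorem 3.4.** *The following statements hold for every system (2.1).*

*(a) The reduced basis $\mathcal M$ of the module of formal drivers has coefficients in $\mathcal F$. It is pre-Hamiltonian, and so is every minimal formal driver.*

*(b) The module $\mathcal S$ is free of rank $s\le m\le n$. Every minimal symmetry driver $S$ has coefficients in $\mathcal F$ and is pre-Hamiltonian. The coefficients of the corresponding operator $\gamma$ in (1.2) are $x$-integrals.*

The rank $m$ can be zero, and then there is nothing to prove. Theorem 3.11 of [1] is part (b) for a scalar equation (2.2).

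We first describe the commutator of two lifts. In the next lemma, $X_f$ and $Y_g$ annihilate all $f^{(i)}$ and $g^{(j)}$.

**Lemma 3.5.** *For $X,Y\in\mathcal R$ there are lifts $B_j$, all but finitely many of them zero, such that*
$$[X_f,Y_g](h)=\sum_jB_j(\delta h)\big(fg^{(j)}\big),\qquad h\in\mathcal K.\tag{3.3}$$
*If $X,Y\in\mathcal S$, then all $B_j\in\mathcal S$.*

*Proof of Lemma.* The commutator obeys the chain rule, annihilates $x$ and $y$, and commutes with $D$. It therefore defines a $\mathcal K[D]$-linear map from $\Omega$ to the module of bidifferential expressions. By (D4), that module is free with basis $fg^{(j)}$. The components $B_j$ of the map are thus lifts. Only finitely many $B_j(\delta u)$ are nonzero, so only finitely many $B_j$ are nonzero by Lemma 3.2.

If $X,Y\in\mathcal S$, the commutator also commutes with $\bar D$. Since $\bar D(fg^{(j)})=0$, uniqueness in (D4) gives $B_j'=0$. ∎

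*Proof of Theorem 3.4.* (a) Let $j$ be the least integer such that $\mathcal K_j$ contains all the coefficients of $\mathcal M$, and suppose that $j\ge1$. Let $M=X(\delta u)$ be a column of $\mathcal M$. It is the sum of a monomial with coefficient $1$ and a reduced column, so $\bar D(M)$ is reduced. By (3.2), $\bar D(M)-X(\delta P)\in\mathcal N$. Hence (D1) gives
$$\bar D(M)=\operatorname{rem}X(\delta P).$$
By Lemma 3.2 and (D3), the right-hand side has coefficients in $\mathcal K_j$. Lemma 2.1 now places the coefficients of every column of $\mathcal M$ in $\mathcal K_{j-1}$, a contradiction. Thus $j=0$.

Let $X$ and $Y$ be the lifts of the columns of $\mathcal M$ with numbers $\alpha$ and $\beta$. On $\mathcal F$, the derivations $X_f$ and $Y_g$ coincide with $\partial_{\mathcal M(fe_\alpha)}$ and $\partial_{\mathcal M(ge_\beta)}$. Formula (3.3) with $h=u$ becomes
$$\langle\mathcal M\rangle(fe_\alpha,ge_\beta)=\sum_jB_j(\delta u)\big(fg^{(j)}\big).\tag{3.4}$$
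The left-hand side has coefficients in $\mathcal F$, and hence so do the columns $B_j(\delta u)\in\mathcal N$. By (D3), $B_j(\delta u)=\mathcal M\circ Q_j$ with $Q_j$ over $\mathcal F[D]$. This gives (1.2) with $\gamma(fe_\alpha,ge_\beta)=\sum_jQ_j(fg^{(j)})$.

By (D2), any other minimal formal driver generates the same $\mathcal F[D]$-module as $\mathcal M$. It therefore has the same image.

(b) Elements of $\mathcal S$ that are linearly independent over $\mathcal I$ are independent over $\mathcal K$. Indeed, take a shortest relation $\sum X_\alpha\circ c_\alpha=0$ with $c_1=1$. By (3.2), $\sum X_\alpha\circ\bar D(c_\alpha)=0$. This relation is shorter, so all $c_\alpha\in\mathcal I$. Applying this to the elements $X_\alpha\circ D^i$, we see that independence over $\mathcal I[D]$ implies independence over $\mathcal K[D]$.

The $\mathcal K[D]$-span of $\mathcal S$ is generated by finitely many elements of $\mathcal S$, since $\mathcal R$ is Noetherian. These elements generate a torsion-free $\mathcal I[D]$-module, which has a basis $X_1,\dots,X_s$. This basis is independent over $\mathcal K[D]$, so $s\le m$. Any $Y\in\mathcal S$ equals $\sum X_\alpha\circ Q_\alpha$ with $Q_\alpha\in\mathcal K[D]$, and $Y'=0$ gives $\bar D(Q_\alpha)=0$. Hence $X_1,\dots,X_s$ is a basis of $\mathcal S$.

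A symmetry driver satisfies $\bar D(M)=X(\delta P)$. Lemmas 3.2 and 2.1 show, as in (a), that its coefficients lie in $\mathcal F$. Therefore (3.4) holds with $S$ in place of $\mathcal M$. Now $B_j\in\mathcal S$, so $B_j(\delta u)=S\circ Q_j$ with $Q_j$ over $\mathcal I[D]$. ∎

We turn to the action on the integrals. If $w$ is a complete set, the elements of $\mathcal I$ are functions of $x,w,Dw,\dots$. Definition 1.1 then makes sense with $w$ in place of $u$.

**Theorem 3.6.** *Let $w$ be a complete set of $x$-integrals of (2.1), and let $S$ be a minimal symmetry driver. Let $\mathcal L$ be the reduced basis of the right $\mathcal K[D]$-module generated by the columns of $w_*\circ\mathcal M$. Then both $w_*\circ S$ and $\mathcal L$ have coefficients in $\mathcal I$ and are pre-Hamiltonian in the variables $w$.*

By Proposition 2.4, the theorem applies to every system (2.2) at a generic point.

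*Proof.* The module in the statement is $\mathcal W=\{X(\delta w):X\in\mathcal R\}$. Since $\bar D\delta w=0$, we have
$$\bar D(X(\delta w))=X'(\delta w).$$
It follows that $\bar D(w_*\circ S)=0$. It also follows that $\bar D$ preserves $\mathcal W$. For a column $L$ of $\mathcal L$, the column $\bar D(L)$ is thus a reduced element of $\mathcal W$, and so it is zero.

Let $L_1=X(\delta w)$ and $L_2=Y(\delta w)$ be two columns of one of our operators. On $\mathcal I$, the derivations $X_f$ and $Y_g$ are the flows $w_t=L_1(f)$ and $w_t=L_2(g)$. Formula (3.3) with $h=w$ gives
$$\partial_{L_1(f)}(L_2)(g)-\partial_{L_2(g)}(L_1)(f)=\sum_jB_j(\delta w)\big(fg^{(j)}\big),$$
where the left-hand side is calculated in the variables $w$.

For $w_*\circ S$, we take $X,Y\in\mathcal S$. Then $B_j\in\mathcal S$, and $B_j(\delta w)=w_*\circ S\circ Q_j$ with $Q_j$ over $\mathcal I[D]$. For $\mathcal L$, the columns $B_j(\delta w)\in\mathcal W$ have coefficients in $\mathcal I$. So (D3) gives $B_j(\delta w)=\mathcal L\circ Q_j$ with $Q_j$ over $\mathcal I[D]$. In both cases (1.2) follows. ∎

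### 3.3 Scalar hyperbolic equations and examples

Let $n=1$ in (2.2), and put $a_0=F_{u_x}$, $b=F_{u_y}$. The Laplace invariants are
$$H_1=F_u+a_0b-D(a_0),\qquad H_0=F_u+a_0b-\bar D(b),\qquad H_{i+1}=2H_i-H_{i-1}-D\bar D\log H_i.$$
According to [1, Theorem 3.2 and Proposition 3.7], symmetry drivers exist exactly when two conditions hold: $H_r=0$ for some $r\ge1$, and $\bar D(\psi)=a_0\psi$ for some $\psi\ne0$. The pre-Hamiltonian property needs only the first of them.

**Theorem 3.7.** *A scalar equation (2.2) has a nonzero formal driver if and only if $H_r=0$ for some $r\ge1$. In that case*
$$\mathcal M=\frac1{H_1}(D-b)\circ\dots\circ\frac1{H_{r-1}}(D-b)\circ H_{r-1}\cdots H_1,\tag{3.5}$$
*with $\mathcal M=1$ for $r=1$. This operator has coefficients in $\mathcal F$ and is pre-Hamiltonian.*

*Proof.* We use the Laplace transformations of $\delta u$, as in [12]. Put $\theta_0=\delta u$ and $\theta_{i+1}=(\bar D-a_i)\theta_i$, where $a_i=a_{i-1}+\bar D\log H_i$. Then
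$$(D-b)\theta_i=H_i\theta_{i-1},\qquad i\ge1.\tag{3.6}$$
For $i=1$ this is the linearized equation. Applying $\bar D-a_i$ gives the next relation with $H_{i+1}=H_i-D(a_i)+\bar D(b)$, which agrees with the recurrence above.

If no $H_i$ vanishes, (3.6) shows that a nonzero $X(\theta_0)$ has order at least $i$ for every $i$. Hence $X=0$.

Suppose that $H_r=0$. The span $T$ of the forms $\bar D^j\theta_r$, $j\ge0$, is a torsion $\mathcal K[D]$-module, because $D\bar D^j\theta_r=\bar D^j(b\theta_r)$. The module $\mathcal K[D]\theta_{r-1}$ contains $\theta_0,\dots,\theta_{r-1}$. It is free, since $\theta_0$ is not a torsion element. Each $\theta_i$ equals $\bar D^i\delta u$ plus lower terms, so $\Omega=\mathcal K[D]\theta_{r-1}\oplus T$.

A lift therefore vanishes on $T$ and takes an arbitrary value on $\theta_{r-1}$. The value $H_{r-1}\cdots H_1$ gives the monic generator (3.5) of $\mathcal N$. It remains to apply Theorem 3.4(a). ∎

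**Example 3.8.** The system $u_y=\frac12z^2+xzu$, $z_x=u$ is equivalent to the equation
$$u_{xy}=xu^2+(2u+xu_x)\Big(\sqrt{x^2u^2+2u_y}-xu\Big).$$
It has the $y$-integral $\bar w=z_1-\frac12xz^2$. Hence $\Omega$ is the direct sum of $\mathcal K[D]\delta z$ and the torsion module spanned by the $\delta\bar D^j\bar w$. Thus $\mathcal M=D$ and $H_2=0$.

This equation has no symmetry drivers. Indeed, $X'=0$ implies $\bar D(Z_0)=xzZ_0$. The leading coefficient $\psi\in\mathcal F$ of $M=D\circ Z_0$ would then satisfy $\bar D(\psi)=xz\psi$.

For $\xi(x,z)$ put $V_\xi=\xi\partial_z+\sum_iD^{i+1}(\xi)\,\partial/\partial u_i$. The last equation reads $\psi_y+V_{xz^2/2}\psi=xz\psi$. Differentiating once and twice with respect to $z$ gives $V_{xz}\psi=x\psi$ and $V_x\psi=0$. Since $[V_{x^l},V_{xz}]=V_{x^{l+1}}$, we obtain $V_{x^l}\psi=0$ for all $l\ge1$. So $\psi$ does not depend on any $u_i$, and $x\psi=V_{xz}\psi=0$.

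**Example 3.9.** The system $v_{xy}=e^hv$, $h_{xy}=0$ has the symmetry driver $S=(v_x,\;D+h_x)^\top$. A lift with $X(\delta h)=0$ also annihilates the torsion elements $\bar D^j\delta h$, $j\ge1$. Modulo $\delta h$ and its derivatives, we have $D\bar D\delta v=e^h\delta v$, and all Laplace invariants of this equation equal $e^h$. The proof of Theorem 3.7 then gives $X=0$. Hence $m=1<n$. The first entry of $S$ has order zero, so $S$ is minimal.

## 4 The converse statement

### 4.1 Square operators

A square operator is *nondegenerate* if its columns are independent over $\mathcal F[D]$. Sakovich [9] showed how the $x$-part of a zero-curvature representation gives a class of evolution equations containing arbitrary functions. We go in the opposite direction. The Lie group that appears below plays the role of the Vessiot group of a Darboux integrable system [13].

**Theorem 4.1.** *Let $M$ be a nondegenerate $n\times n$ operator whose coefficients lie in $\mathcal F$ and do not depend on $y$. At a generic point, the following conditions are equivalent.*

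1. *$M$ is pre-Hamiltonian.*
2. *$M$ is a minimal formal driver of some system (2.1).*
3. *There are a Lie group $G$ with Lie algebra $\mathfrak g$, and a $\mathfrak g$-valued function $A(x,u,\dots,u_k)$, such that $M$ is both a minimal formal driver and a minimal symmetry driver of the system*
$$u_y=0,\qquad z^{-1}z_x=A,\qquad z\in G.\tag{4.1}$$

*For $n=1$, one can take $\dim G$ equal to the order of $M$.*

System (4.1) is Darboux integrable: it has the $n$ $x$-integrals $u$ and the $\dim G$ $y$-integrals $z_yz^{-1}$. Since $w=u$ is a complete set, $M$ also coincides with the operator $w_*\circ S$ of Theorem 3.6. We do not claim that the system can be chosen of the form (2.2).

*Proof.* Condition 3 implies 2, and 2 implies 1 by Theorem 3.4. Assume 1. Until Step 3, all functions are independent of $y$. We may replace $M$ by its reduced basis. Then $M$ is triangular, with monic diagonal entries of orders $k_1,\dots,k_n$. Lemma 2.2 gives $\gamma$ satisfying (1.2).

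*Step 1.* Let $Q$ be the free left $\mathcal F[D]$-module on $\varphi=(\varphi^1,\dots,\varphi^n)^\top$. Put $\delta u=M\varphi$ and $\delta u_i=D^i\delta u$. By triangularity, the components of the $\delta u_i$ together with the elements $D^l\varphi^a$, $l<k_a$, form an $\mathcal F$-basis of $Q$. Denote the latter elements by $\omega^1,\dots,\omega^N$, where $N=\sum k_a$.

We identify the exterior power $\Lambda^pQ$ with the skew-symmetric $p$-linear differential expressions, using the rule $(\alpha\wedge\beta)(f,g)=\alpha(f)\beta(g)-\alpha(g)\beta(f)$. For $p\ge1$, a nonzero element of $\mathcal F[D]$ annihilates no nonzero $p$-linear expression, as one sees from the terms of highest total order. Hence $M$ acts injectively on such expressions. In particular, $\gamma$ is skew-symmetric.

Extend $\delta$ to an odd derivation of $\Lambda Q$ that commutes with $D$, by setting $\delta\varphi=-\gamma$. This is the homological vector field of [5]. By (1.2),
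$$\delta(\delta u)=\delta(M\varphi)=\langle M\rangle-M\gamma=0.$$
So $\delta^2$ vanishes on $\mathcal F$ and is therefore $\mathcal F[D]$-linear. Then $M(\delta^2\varphi)=\delta^2(M\varphi)=0$. Hence $\delta^2\varphi=0$ and $\delta^2=0$.

*Step 2.* Adjoin $dx$ and put $d=\delta+dx\wedge D$. Then $d^2=0$ and $du_i=\delta u_i+u_{i+1}dx$. The forms $d\omega^a$ involve only finitely many $u_i$ and $du_i$, say those with $i\le l$. Choose a point at which their coefficients are analytic, and denote the coordinates $x,u_0,\dots,u_l$ by $t_1,\dots,t_\nu$.

The differential $d$ preserves the exterior algebra generated by the $dt_i$ and $\omega^a$ over the analytic functions of $t$. It thus defines a transitive Lie algebroid on the dual bundle. Such an algebroid is locally trivial [14]. This means that it has a frame $\varepsilon_1,\dots,\varepsilon_\nu,\xi_1,\dots,\xi_N$ with anchors $\partial/\partial t_i$ and $0$, respectively, in which the $\varepsilon_i$ commute with all frame elements and the $\xi_a$ have constant structure coefficients.

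We recall the argument, which is valid in the analytic case. Choose $\varepsilon_1$ over $\partial/\partial t_1$. On the hypersurface $t_1=\mathrm{const}$, complete it to a frame with the stated anchors. Extend this frame by solving the linear ordinary differential equation $[\varepsilon_1,\cdot\,]=0$. The anchors are preserved, and the Jacobi identity makes the structure functions independent of $t_1$. The remaining frame elements span a transitive algebroid in $\nu-1$ variables, and we repeat the argument.

Let $\mathfrak g$ be the Lie algebra spanned by the $\xi_a$. The dual frame consists of the $dt_i$ and the components of a $\mathfrak g$-valued form $\eta$ with $d\eta+\frac12[\eta,\eta]=0$. Write $\eta=\theta+A\,dx$, where $\theta\in Q\otimes\mathfrak g$ and $A\in\mathcal F\otimes\mathfrak g$. The components of $\theta$ and of the $\delta u_i$ form a basis of $Q$. The terms containing $dx$ in the equation for $\eta$ give
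$$\delta A=D\theta+[A,\theta].\tag{4.2}$$

*Step 3.* Consider (4.1) for this $A$, with $G$ a matrix group whose Lie algebra is $\mathfrak g$. Since $\bar D(A)=0$, the function $\bar w=z_yz^{-1}$ satisfies $D\bar w=0$. The form $\vartheta=z^{-1}\delta z$ satisfies $\delta A=D\vartheta+[A,\vartheta]$. The components of $\delta u_i$, $\vartheta$ and $\delta\bar D^j\bar w$ form a basis of $\Omega$.

Define a $\mathcal K$-linear map $\Omega\to\mathcal K\otimes Q$ by
$$\delta u_i\mapsto\delta u_i,\qquad \vartheta\mapsto\theta,\qquad \delta\bar D^j\bar w\mapsto0.$$
It is surjective, and it commutes with $D$ by (4.2). Its kernel is a torsion module, on which every lift vanishes. Hence $\mathcal R$ has the basis $X_1,\dots,X_n$ dual to $\varphi^1,\dots,\varphi^n$. The formal driver $X_a(\delta u)$ is the $a$-th column of $M$.

Finally, $P=0$ and $\bar D(M)=0$. Formula (3.2) and Lemma 3.2 give $X_a'=0$. So the $X_a$ also form a basis of $\mathcal S$. ∎

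For example, $M=D+u_1$ gives $\theta=e^u\varphi$ and $A=e^u$, with $\mathfrak g$ one-dimensional.

### 4.2 A rectangular counterexample

Example 3.9 shows that some rectangular operators are minimal formal drivers. However, the implication $1\Rightarrow2$ does not extend to all of them.

**Proposition 4.2.** *Let $u=(\tau,v,p)^\top$ and*
$$M=(1,\kappa,\mu)^\top,\qquad \kappa=\frac{v_1-p}{\tau_1},\qquad \mu=\frac{p_1-\kappa+v^3}{\tau_1}.$$
*The operator $M$ is pre-Hamiltonian, but it is not a minimal formal driver of any system (2.1).*

*Proof.* Let $s,t,V_0,V_1,\dots$ be the coordinates on the prolonged equation $V_t=V_{ss}+V^3$, and let $D_s,D_t$ be its total derivatives. Add variables $\tau_1,\tau_2,\dots$ and put
$$x=s,\quad \tau=t,\quad v=V_0,\quad p=V_1,\qquad D=D_s+\tau_1D_t+\sum_{i\ge1}\tau_{i+1}\frac{\partial}{\partial\tau_i}.$$
For $\tau_1\ne0$ this is a triangular change of the variables $x,u_0,u_1,\dots$. In the new variables $\kappa=D_tV_0$ and $\mu=D_tV_1$, and
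$$\partial_{M(f)}=fD_t+\sum_{i\ge1}f^{(i)}\frac{\partial}{\partial\tau_i}.$$
These derivations commute with each other, so $\langle M\rangle=0$.

Suppose that $M$ is a formal driver of (2.1), with lift $X$. We show that then every column is a formal driver, so $M$ is not minimal. Below, $y$ is a parameter and the base point is generic.

On $\mathcal K_1$ write $X_f=\sum f^{(i)}Y_i$. Since $\langle M\rangle=0$, Lemmas 3.5 and 3.2 show that the $Y_i$ commute. Only finitely many of them move $z$. By the Frobenius theorem, we can replace $z$ by coordinates $\zeta$ with $Y_i\zeta=0$ for all $i\ge1$.

The relation $[D,X_f]=0$ gives $[D,Y_0]=0$ and $[D,Y_i]=-Y_{i-1}$. Hence $D-\sum_{i\ge0}\tau_{i+1}Y_i$ commutes with all $Y_i$. This derivation and $Y_0$ have the form $D_s+\alpha$ and $D_t+\beta$. Here $\alpha,\beta$ are vector fields in $\zeta$ that do not depend on $\tau_1,\tau_2,\dots$, and
$$D_t\alpha-D_s\beta+[\beta,\alpha]=0.\tag{4.3}$$

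We solve (4.3) by the Wahlquist–Estabrook method [15]. Let $\alpha$ depend on $V_0,\dots,V_r$. The highest derivatives in (4.3) show that $\beta=\alpha_{V_r}V_{r+1}+\beta_0$, where $\beta_0$ has order at most $r$. The coefficient of $V_{r+1}^2$ then gives $\alpha=\alpha_1V_r+\alpha_0$, with $\alpha_0,\alpha_1$ independent of $V_r$. If $r\ge1$, we lower $r$ by replacing $\zeta$ with invariants of $\partial/\partial V_{r-1}+\alpha_1$. So we may assume that $r=0$.

The coefficient of $V_1$ now gives $(\beta_0)_{V_0}=[\alpha_1,\alpha_0]-(\alpha_1)_s$, so $\beta_0$ is affine in $V_0$. The coefficient of $V_0^3$ gives $\alpha_1=0$. Thus $\alpha$ and $\beta$ do not depend on any $V_i$. One more application of the Frobenius theorem makes them zero, and then $D\zeta=0$.

It follows that $\Omega$ is the direct sum of the free module generated by $\delta u$ and the torsion module spanned by the $\delta\bar D^j\zeta$. Hence the columns $e_1,e_2,e_3$ are formal drivers. By the recursion in Lemma 3.2, this property is expressed by identities between analytic functions, so it also holds at the original base point. ∎
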